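\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\hal}{\hat\alpha}
\newcommand{\ual}{\underline{\alpha}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\given}{\,|\,}

\title{Exact risk of empirical Bayes spike and slab\\ posterior distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the maximal risk, over $s$-sparse normal means, of the spike and slab posterior whose weight is fitted by marginal maximum likelihood. The slab is an arbitrary probability measure, the loss is any power $q>0$, and the only condition on sparsity is $n/s\to\infty$. The risk is either infinite or equivalent to an explicit function of the slab. This gives necessary and sufficient conditions for the minimax rate and for the minimax constant. For quadratic loss, the standard Cauchy slab attains $(2+o(1))s\log(n/s)$, and among regularly varying slabs its tail index is the largest that does. The risk for the standard Laplace slab is equivalent to $2e^{-1/2}s\exp\sqrt{2\log(n/s)}$. The formula extends to the spike and slab LASSO and to restricted or penalised estimates of the weight. For every slab of finite risk, the minimax constant is attained by the posterior mean and median, and by the complete posterior under a Beta penalty or hyperprior.
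\end{abstract}

\section{Introduction}

Consider observations
\begin{equation}\label{model}
X_i=\te_i+\varepsilon_i,\qquad i=1,\dots,n,
\end{equation}
with independent standard normal errors. The true vector $\te_0$ lies in the class $\ell_0[s]$ of vectors with at most $s$ nonzero entries. For $q>0$, set
\[
d_q(\te,\te')=\sum_{i=1}^n|\te_i-\te_i'|^q,\qquad t=\sqrt{2\log(n/s)}.
\]
Limits are taken as $n/s\to\infty$, and $s\ge1$ may stay bounded. For $q=2$ the minimax risk over $\ell_0[s]$ is equivalent to $st^2=2s\log(n/s)$, see \cite{djhs}. For other powers the benchmark is $st^q$, see \cite{abdj,jbook}. These facts serve only to interpret the results below.

A spike and slab prior $\Pi_\al$ draws the coordinates of $\te$ independently from $(1-\al)\delta_0+\al G$. The empirical Bayes (EB) approach replaces the weight $\al$ by its marginal maximum likelihood estimate (MMLE) $\hal$. This paper is about the maximal risk of the resulting posterior distribution,
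\begin{equation}\label{risk}
R_q(n,s)=\sup_{\te_0\in\ell_0[s]}E_{\te_0}\int d_q(\te,\te_0)\,d\Pi_{\hal}(\te\given X),
\end{equation}
and about how it depends on the slab $G$.

\medskip
\noindent{\em Previous results on spike and slab priors.}
Johnstone and Silverman \cite{js} proved that the EB posterior median is minimax up to a constant, for symmetric unimodal slabs with tails between Laplace and Cauchy. Castillo and Mismer \cite{cm} found that the complete posterior is more sensitive to the slab. For the Cauchy slab and $s\le c_0n$ they proved
\begin{equation}\label{cmbound}
R_2(n,s)\le Cs\log(n/s)+C\log^3n,
\end{equation}
and they removed the last term by modifying $\hal$. For the Laplace slab they gave a lower bound of order $se^t$ when $s\gtrsim\log^2n$. For the spike and slab LASSO \cite{rock,rg} with a Cauchy slab, they obtained \eqref{cmbound} with $s\log n$ in place of $s\log(n/s)$, and left the optimal logarithm open.

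Castillo and Szab\'o \cite{cs} extended the rate result to $q\le 2$, for sufficiently heavy polynomial tails and $s\gtrsim\log^2 n$. The minimax constant for quadratic loss was reached with a specially designed slab in Mismer's thesis \cite{mis}; see the account in the survey \cite{bcg}. With a $\mathrm{Beta}(1,n+1)$ prior on $\al$, Castillo and van der Vaart \cite{cv} proved contraction at the minimax rate, up to a constant.

\medskip
\noindent{\em Other priors and related work.}
For continuous shrinkage priors, Song \cite{song} obtains contraction constants that approach the optimal one as the tail index tends to zero. The adaptive version of that result assumes a bound on the signal. Exact and higher order risks of posterior means, with a scale tuned using $s$, are studied in \cite{gc,han}. Point estimators that adaptively attain the minimax constant include FDR thresholding \cite{abdj} and SLOPE \cite{sc}.

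\medskip
\noindent{\em Overview of results and outline.}
\begin{enumerate}
\item Section \ref{sec-exact} gives the asymptotic value of \eqref{risk} for every slab and every $q>0$. It characterises the slabs that attain the minimax rate and those that attain the minimax constant.
\item Section \ref{sec-gen} extends the formula to restricted and penalised estimates of $\al$ and to the spike and slab LASSO. It also gives the exact contraction radius. In particular, the risk bounded in \eqref{cmbound} is equivalent to $2s\log(n/s)+4\pi^{-1/2}\log^{3/2}n$.
\item Section \ref{sec-other} obtains the minimax constant for the posterior median and mean, and for the hierarchical posterior.
\end{enumerate}
The theorems are proved in Section \ref{sec-proofs} and the technical lemmas in Section \ref{sec-tec}.

We write $a\sim b$ if $a/b\to1$, and $a\asymp b$ if $a/b$ is bounded away from $0$ and $\infty$. The standard normal density is $\phi$, and $\mathrm{Lap}(\la)$ has density $(\la/2)e^{-\la|u|}$.

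\section{Framework and main results}

\subsection{Prior, posterior and estimate of the weight}

Two kinds of spike are treated together. Let
\[
\Pi_\al=\bigotimes_{i=1}^n\{(1-\al)G_0+\al G\},\qquad G_0=\mathrm{Lap}(\la_0),\quad \la_0\in(0,\infty],
\]
where $\la_0=\infty$ means $G_0=\delta_0$, and finite $\la_0$ gives the spike and slab LASSO. The slab $G$ is a fixed probability measure on $\RR$. Put $g=\phi*G$, $g_0=\phi*G_0$ and $L=g/g_0$. Given $X$, the coordinates of $\te$ are independent, with laws $(1-a_\al(X_i))G_{0,X_i}+a_\al(X_i)G_{X_i}$, where
\[
a_\al(x)=\frac{\al L(x)}{1-\al+\al L(x)},\qquad dG_x(u)=\frac{\phi(x-u)}{g(x)}\,dG(u),
\]
and $G_{0,x}$ is defined in the same way from $G_0$.

For deterministic $\ual\in[0,1)$ and $\ka\ge0$, let $\hal$ maximise the concave function
\begin{equation}\label{crit}
\al\mapsto\sum_{i=1}^n\log\{1-\al+\al L(X_i)\}+\ka n\log(1-\al)\qquad\text{over }[\ual,1].
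\end{equation}
The last term is absent if $\ka=0$. The {\em plain MMLE} has $\ual=\ka=0$. The estimate of \cite{js,cm} has $\ka=0$ and $\ual=\al_n$, the weight at which the posterior median thresholds at $\sqrt{2\log n}$. For $\ka>0$, the penalty is the log-density of the $\mathrm{Beta}(1,\ka n+1)$ law, up to a constant.

The relevant property of the slab is
\begin{equation}\label{lip}\tag{L}
\sup_{x\in\RR}|(\log g)'(x)|<\infty .
\end{equation}
It holds if $G$ has a density with a Lipschitz logarithm, as the Laplace, Cauchy and Student laws do. We do not require symmetry, unimodality or a density. With $U$ of law $G$ and $Z$ an independent standard normal variable, define
\[
H(t)=P(|U+Z|>t),\qquad M_q(t)=E\big[|U|^q\,\ind\{|U+Z|\le t\}\big].
\]

\subsection{Exact risk of the complete EB posterior}\label{sec-exact}

\begin{thm}\label{thm-main}
Let $G_0=\delta_0$, let $\hal$ be the plain MMLE, and let $q>0$. Let $G$ be any probability measure on $\RR$.
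\begin{enumerate}
\item[(i)] If \eqref{lip} fails, then $R_q(n,s)=\infty$ for all $1\le s\le n$.
\item[(ii)] If \eqref{lip} holds, then as $n/s\to\infty$,
\[
R_q(n,s)\sim s\,\max\Big\{t^q,\ \frac{M_q(t)}{H(t)}\Big\}.
\]
\end{enumerate}
\end{thm}

The two terms have a simple meaning. A signal that the posterior misses costs at most about $t^q$. A signal that it detects costs little on its own coordinate, but raises $\hal$ by about $1/(nH(t))$. This adds $M_q(t)/H(t)$ to the total loss on the zero coordinates. No signal pays both costs in full, which explains the maximum.

Part (i) is a version, for the complete posterior, of Brown's link \cite{brown} between bounded risk and boundedness of $(\log g)'$.

\begin{cor}\label{cor-iff}
In the setting of Theorem \ref{thm-main}, put $K_q=\limsup_{x\to\infty}M_q(x)/(x^qH(x))$.
\begin{enumerate}
\item[(i)] There is a constant $C$ such that $R_q(n,s)\le Cs\log^{q/2}(en/s)$ for all $1\le s\le n$ if and only if \eqref{lip} holds and $K_q<\infty$.
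\item[(ii)] One has $R_q(n,s)\sim st^q$ as $n/s\to\infty$ if and only if \eqref{lip} holds and $K_q\le1$.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor-ex}
In the setting of Theorem \ref{thm-main}, the following hold.
\begin{enumerate}
\item[(i)] Suppose that \eqref{lip} holds and that $x\mapsto P(|U|>x)$ is regularly varying with index $-\delta\le0$. Then
\[
\frac{R_q(n,s)}{st^q}\longrightarrow
\begin{cases}
1,&\delta\le q/2,\\
\delta/(q-\delta),&q/2<\delta<q,\\
\infty,&\delta\ge q.
\end{cases}
\]
\item[(ii)] If $G=\mathrm{Lap}(\la)$, then $R_q(n,s)\sim\Gamma(q+1)\la^{-q}e^{-\la^2/2}\,s\,e^{\la t}$. For $\la=1$ this remains true with $\ual=\al_n$.
\end{enumerate}
\end{cor}

For $q=2$, the Cauchy slab ($\delta=1$) is thus exactly on the boundary for the minimax constant. With the plain MMLE it gives $R_2(n,s)\sim2s\log(n/s)$, down to $s=1$. A Student slab with $3/2$ degrees of freedom loses a factor $3$.

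\subsection{Restricted and penalised estimates, and the spike and slab LASSO}\label{sec-gen}

Now let $\ual$, $\ka$ and $\la_0$ depend on $(n,s)$. Set
\[
h=H(t)+\ka,\qquad \al^*=\frac{s}{nh},
\]
and assume that
\begin{equation}\label{cond}
\ka=O(1),\qquad \ual=O(\al^*),\qquad (\log\la_0)/t\to\infty .
\end{equation}
The last condition holds for all $s$ if $\la_0\ge n^c$ for some $c>0$, and in particular for the Dirac spike.

\begin{thm}\label{thm-gen}
Let $q>0$ and assume \eqref{lip} and \eqref{cond}. Then $R_q(n,s)\sim\rho_n$, where
\[
\rho_n=\max\Big\{st^q+n\ual M_q(t),\ \frac{sM_q(t)}{H(t)+\ka}\Big\}+\Gamma(q+1)\,n\la_0^{-q}.
\]
Suppose in addition that $\rho_n/t^q\to\infty$, which is the case if $s\to\infty$. Then for every $\epsilon>0$,
\begin{align*}
\sup_{\te_0\in\ell_0[s]}E_{\te_0}\Pi_{\hal}\big[d_q(\te,\te_0)>(1+\epsilon)\rho_n\given X\big]&\to0,\\
\inf_{\te_0\in\ell_0[s]}E_{\te_0}\Pi_{\hal}\big[d_q(\te,\te_0)<(1-\epsilon)\rho_n\given X\big]&\to0.
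\end{align*}
\end{thm}

Dominated convergence gives $M_q(t)=o(t^q)$ for every $G$. Hence, with $\ual=0$ and $G_0=\delta_0$, any fixed $\ka>0$ yields $R_q(n,s)\sim st^q$ for {\em every} slab satisfying \eqref{lip}. This confirms, with the exact constant, the suggestion made in the discussion of \cite{cm} that a penalty would repair the Laplace slab.

The next result covers the Cauchy-slab procedures in Theorems 3 and 4 of \cite{cm}, with no lower bound on $s$.

\begin{cor}\label{cor-cauchy}
Let $G$ be the Cauchy law with scale $\sigma$, and let $\la_0\in[\sqrt n,\infty]$ and $\ka=0$. Suppose that $n\ual\sim k\log n$ for some $k>0$, or that $\ual=k=0$. Then
\[
R_2(n,s)\sim 2s\log(n/s)+\frac{2\sqrt2\,\sigma k}{\pi}\,\log^{3/2}n .
\]
In particular, for $G_0=\delta_0$, $\sigma=1$ and $\ual=\al_n$,
\[
R_2(n,s)\sim 2s\log(n/s)+\frac4{\sqrt\pi}\,\log^{3/2}n .
\]
\end{cor}

So the spike and slab LASSO with a Cauchy slab attains both the optimal logarithm and the optimal constant. For the spike and slab prior, the second term in \eqref{cmbound} comes entirely from the restriction $\hal\ge\al_n$, and it is negligible exactly when $s/\sqrt{\log n}\to\infty$.

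\subsection{Point estimators and the hierarchical posterior}\label{sec-other}

\begin{thm}\label{thm-point}
Assume \eqref{lip}, let $G_0=\delta_0$, and let $\hal$ be the plain MMLE. If $\hat\te$ is the coordinatewise median of $\Pi_{\hal}[\cdot\given X]$, then for every $q>0$,
\[
\sup_{\te_0\in\ell_0[s]}E_{\te_0}d_q(\hat\te,\te_0)\sim st^q .
\]
For $q=2$, the same is true of the posterior mean.
\end{thm}

\begin{thm}\label{thm-hb}
Assume \eqref{lip} and let $G_0=\delta_0$. Let $\Pi$ be the hierarchical prior in which $\al$ has the $\mathrm{Beta}(1,b)$ law, with $b\asymp n$. Then for every $q>0$,
\[
\sup_{\te_0\in\ell_0[s]}E_{\te_0}\int d_q(\te,\te_0)\,d\Pi(\te\given X)\le(1+o(1))\,st^q .
\]
\end{thm}

Both results apply to the Laplace slab. Over $\ell_0[s]$, they sharpen the rate results of \cite{js} and \cite{cv} for these procedures to the exact constant.

\subsection{Discussion}

The failure of the EB posterior with light slabs is governed by the ratio $M_q/H$. The marginal likelihood tunes $\al$ to the mass that the slab puts beyond the detection threshold, whereas the loss on the zero coordinates is driven by the mass below it. A penalty, or heavy enough tails, restores the balance.

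The results are first order and concern a fixed slab. When $s/n$ stays bounded away from zero, we prove only that the risk is $O(n)$. Slabs whose scale is also estimated from the data are not covered.

\section{Proofs of the main results}\label{sec-proofs}

There are three steps. First, a deterministic inequality bounds the loss on the signal coordinates (Section \ref{sec-signal}). It replaces the lower deviation bounds for $\hal$ used in \cite{js,cm}. Second, the zero coordinates are studied at fixed $\al$ (Section \ref{sec-fixed}). Third, $\hal$ is expressed through the fraction of detected signals (Section \ref{sec-random}). The analysis of the score through its null moments and Bernstein's inequality follows \cite{js,cm}.

\subsection{Notation and basic bounds}

Unless stated otherwise, \eqref{lip} and \eqref{cond} are in force, $\La\ge1$ is a Lipschitz constant of $\log g$, and $n/s$ is large enough. The constants $C,c>0$ may depend on $G$, $q$, the bounds in \eqref{cond} and any parameter declared fixed. They never depend on $n$, $s$ or $\te_0$. All $o(\cdot)$ and $o_P(\cdot)$ terms are uniform over $\te_0\in\ell_0[s]$. We write $\|\cdot\|_r$ for the $L^r(P_{\te_0})$ norm and $E_0$ for expectation over one standard normal variable $X$.

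Fix a set $I$ of exactly $s$ indices that contains the support of $\te_0$. Put $\hat a_i=a_{\hal}(X_i)$ and
\[
f(x,\mu)=\int|u-\mu|^q\,dG_x(u),\qquad f_0(x,\mu)=\int|u-\mu|^q\,dG_{0,x}(u).
\]
The posterior loss $D=\int d_q(\te,\te_0)\,d\Pi_{\hal}(\te\given X)$ equals $A+N(\hal)+B$, where
\begin{gather*}
A=\sum_{i\in I}\big\{(1-\hat a_i)f_0(X_i,\te_{0,i})+\hat a_if(X_i,\te_{0,i})\big\},\\
N(\al)=\sum_{i\notin I}a_\al(X_i)f(X_i,0),\qquad B=\sum_{i\notin I}(1-\hat a_i)f_0(X_i,0).
\end{gather*}
We abbreviate $H=H(t)$ and $M=M_q(t)$. By Fubini's theorem, $M=\int_{|x|\le t}f(x,0)g(x)\,dx$. We also set
\[
V=\frac Mh,\quad m_n=s\max(t^q,V),\quad b_n=\Gamma(q+1)n\la_0^{-q},\quad T=t+\La+1,
\]
\[
\hat p=\frac1s\sum_{i\in I}\hat a_i\in[0,1],\qquad p_0=\frac{\ual}{\al^*},\qquad \hat y=\frac{\hal}{\al^*}.
\]
Thus $\rho_n=\max\{st^q+p_0sV,\ sV\}+b_n\ge m_n$.

As in \cite{js}, let $\be=L-1$ and $\be(x,\al)=\be(x)/(1+\al\be(x))$, which is nonincreasing in $\al$. With $w=\al/(1-\al)$, direct computation gives, for $\al<1$,
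\begin{equation}\label{ident}
a_\al=wL(1-a_\al),\qquad \al\be(\cdot,\al)=\frac{a_\al-\al}{1-\al}=a_\al-w(1-a_\al).
\end{equation}
The derivative of \eqref{crit} is
\[
S(\al)=\sum_{i\in I}\be(X_i,\al)-\Psi(\al),\qquad \Psi(\al)=\frac{\ka n}{1-\al}-\sum_{i\notin I}\be(X_i,\al).
\]
Both $N$ and $\Psi$ are nondecreasing in $\al$.

\begin{lem}[slab]\label{lem-slab}
For each $r>0$, $\sup_x\int|u-x|^r\,dG_x(u)<\infty$. In particular, $f(x,\mu)\le C(1+|x-\mu|)^q$. Moreover,
\[
h\ge ce^{-\La t},\qquad g(x)\le\La h\,e^{\La(t-|x|)}\quad\text{for }|x|\le t.
\]
Consequently $\al^*\to0$, and both $\al^*/h$ and $\la_0^{-1}/h$ are $o(t^{-k})$ for every $k$.
\end{lem}

\begin{lem}[spike]\label{lem-spike}
The following hold, with $\la_0^{-1}=0$ for the Dirac spike.
\begin{enumerate}
\item[(a)] For all $x$, $1-x^2\la_0^{-2}\le\phi(x)/g_0(x)\le1+2\la_0^{-2}\le2$.
\item[(b)] $\inf_xL(x)\ge c$, and $\sup_{|x|>T}|x|^q/L(x)\le Cs/n$.
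\item[(c)] For all $x$, $f_0(x,0)\le C(1+|x|)^q$. Uniformly in $|x|\le2t$, $f_0(x,0)=(1+o(1))b_n/n$. Finally, $E_0f_0(X,0)\le(1+o(1))b_n/n$.
\end{enumerate}
\end{lem}

\subsection{A deterministic bound on the signal coordinates}\label{sec-signal}

The next inequality is the first order condition for a mixture likelihood \cite{lindsay}. Jiang and Zhang \cite{jz} use a condition of this kind to bound a fitted mixture density from below at the data points. Here it limits the total weight that the spike receives at large observations.

\begin{lem}\label{lem-kkt}
For every $n$ and every $X$,
\[
\sum_{i=1}^n(1-\hat a_i)L(X_i)\le(1+\ka)n .
\]
\end{lem}

\begin{proof}
If $\hal=1$, the sum vanishes. Otherwise $S(\hal)\le0$, that is, $(1-\hal)\sum_{i=1}^n\be(X_i,\hal)\le\ka n$. It remains to sum over $i$ the identity
\[
(1-a_\al(x))L(x)=(1-\al)\{1+(1-\al)\be(x,\al)\}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem-signal}
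Let $\hat a_1,\dots,\hat a_n\in[0,1]$ be any weights with $\sum_i(1-\hat a_i)L(X_i)\le Cn$. Then
\begin{equation}\label{large}
\sum_{i:\,|X_i|>T}(1-\hat a_i)|X_i|^q\le Cs,
\end{equation}
and for every $\epsilon>0$,
\[
A\le(1+\epsilon)\,sT^q(1-\hat p)+C_\epsilon\sum_{i\in I}(1+|\varepsilon_i|)^q .
\]
\end{lem}

\begin{proof}
Inequality \eqref{large} follows from Lemma \ref{lem-spike}(b). For the second claim we use
\begin{equation}\label{elem}
|y+z|^q\le(1+\epsilon)|y|^q+C_\epsilon|z|^q .
\end{equation}
By Lemma \ref{lem-slab}, $f(X_i,\te_{0,i})\le C(1+|\varepsilon_i|)^q$. If $|X_i|\le T$, then $|u-\te_{0,i}|\le T+|u|+|\varepsilon_i|$, and $f_0(X_i,0)\le1$ by Lemma \ref{lem-spike}(c). Therefore
\[
f_0(X_i,\te_{0,i})\le(1+\epsilon)T^q+C_\epsilon(1+|\varepsilon_i|)^q .
\]
If $|X_i|>T$, the same lemma gives $f_0(X_i,\te_{0,i})\le C(|X_i|^q+|\varepsilon_i|^q)$. Multiply these bounds by the corresponding weights, sum over $I$, and apply \eqref{large}.
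\end{proof}

\subsection{The zero coordinates: fixed $\al$}\label{sec-fixed}

\begin{lem}\label{lem-fixed}
Fix $p>0$ and $r\ge0$, and let $\al=p\al^*$. Then
\begin{enumerate}
\item[(a)] $\sup_{|x|\le t-1}a_\al(x)\to0$;
\item[(b)] $E_0[(1+|X|)^ra_\al(X)^2]\le Ct^{r-1}s/n$;
\item[(c)] $\|\Psi(\al)/(nh)-1\|_2\to0$ and $\|N(\al)-psV\|_2=o(m_n)$.
\end{enumerate}
\end{lem}

The factor $t^{-1}$ in (b) is what gives concentration even when $s$ is bounded.

\subsection{The zero coordinates: random $\al$}\label{sec-random}

\begin{lem}\label{lem-loc}
For each fixed $r\ge 1$, $\|\hat y\|_r\le C$. Moreover,
\[
\hat y=\max(\hat p,p_0)+o_P(1),\qquad \sup_{|x|\le t-1}a_{\hal}(x)=o_P(1).
\]
\end{lem}

\begin{lem}\label{lem-null}
One has
\[
\|N(\hal)-sV\max(\hat p,p_0)\|_1=o(m_n),\qquad \|B-b_n\|_1=o(b_n),
\]
and $E_{\te_0}\sum_{i\notin I}\hat a_i^2(1+|X_i|)^q=o(st^q)$.
\end{lem}

\subsection{Proof of Theorem \ref{thm-gen}}

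\noindent{\em Upper bound.}
By Lemmas \ref{lem-kkt}, \ref{lem-signal} and \ref{lem-null}, for fixed $\epsilon>0$,
\[
D\le\big\{(1+\epsilon)sT^q(1-\hat p)+sV\max(\hat p,p_0)\big\}+b_n+\xi,
\qquad \|\xi\|_1\le C_\epsilon s+o(\rho_n)=o(\rho_n).
\]
The expression in braces is convex in $\hat p\in[0,1]$. Evaluating it at the two endpoints bounds it by $\max\{(1+\epsilon)sT^q+p_0sV,\ sV\}$. Since $T\sim t$ and $\epsilon$ is arbitrary,
\begin{equation}\label{upper}
\sup_{\te_0\in\ell_0[s]}E_{\te_0}(D-\rho_n)_+=o(\rho_n).
\end{equation}

\noindent{\em Lower bound.}
First let $\te_{0,i}=t-\sqrt t$ for all $i\in I$. All but $o_P(s)$ indices in $I$ have $|X_i|\le t-1$. For these indices, $\hat a_i=o_P(1)$ uniformly, by Lemma \ref{lem-loc}. Markov's inequality and Lemma \ref{lem-spike}(c) give, for the same indices,
\[
f_0(X_i,\te_{0,i})\ge(t-\sqrt t-1)^q\,G_{0,X_i}([-1,1])\ge(1-o(1))t^q .
\]
Together with Lemma \ref{lem-null}, this shows that $D\ge st^q+p_0sV+b_n-o_P(\rho_n)$.

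Next let $\te_{0,i}=2t$ for all $i\in I$. All but $o_P(s)$ indices in $I$ have $|X_i|>T$. By \eqref{large}, the sum of $1-\hat a_i$ over these indices is at most $Cs/T^q$. Hence $\hat p=1-o_P(1)$, and Lemma \ref{lem-null} gives $D\ge sV+b_n-o_P(\rho_n)$.

Choosing the worse of the two vectors for each $(n,s)$, we obtain a sequence $\te_0$ along which
\begin{equation}\label{lower}
D\ge(1-o_P(1))\rho_n .
\end{equation}
Since $D\ge0$, \eqref{upper} and \eqref{lower} prove that $R_q(n,s)\sim\rho_n$.

\medskip
\noindent{\em Contraction.}
The posterior is a product measure. The posterior variance of $d_q(\te,\te_0)$ is therefore at most $\int d_{2q}(\te,\te_0)\,d\Pi_{\hal}(\te\given X)$, whose expectation is at most $R_{2q}(n,s)$. Splitting according to whether $|Z|\le t$,
\[
M_{2q}(t)\le(2t)^qM+E[(t+|Z|)^{2q}\ind\{|Z|>t\}]\le(2t)^qM+h .
\]
The first part of the theorem, applied with exponent $2q$, now gives $R_{2q}(n,s)\le Ct^q\rho_n=o(\rho_n^2)$. By Chebyshev's inequality,
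\[
\sup_{\te_0\in\ell_0[s]}E_{\te_0}\Pi_{\hal}\big[\,|d_q(\te,\te_0)-D|>\epsilon\rho_n/2\given X\big]\to0 .
\]
The two claims follow from \eqref{upper} and \eqref{lower}, respectively.\qed

\subsection{Proof of Theorem \ref{thm-main}}

Part (ii) is Theorem \ref{thm-gen} with $\ual=\ka=0$ and $\la_0=\infty$.

For part (i), we do not assume \eqref{lip}, and we suppose that $R_q(n,s)<R<\infty$ for some $n$ and $s$. Take $\te_0=(\mu,0,\dots,0)$. Whatever the value of $\hal$, the loss on the first coordinate is at least $\min\{|\mu|^q,f(X_1,\mu)\}$. Since $P(|\varepsilon_1|\le1)>1/2$, for every $\mu$ with $|\mu|^q>2R$ there is a point $x\in[\mu-1,\mu+1]$ with $f(x,\mu)\le2R$. By Markov's inequality, $G_x([x-K,x+K])\ge1/2$, where $K=1+(4R)^{1/q}$.

For any $G$ and any real $x$ and $v$,
\begin{equation}\label{mgf}
\int e^{v(u-x)}\,dG_x(u)=e^{v^2/2}\,\frac{g(x+v)}{g(x)} .
\end{equation}
So at each point $x$ found above, $g(x+v)\ge\frac12e^{-9/2-3K}g(x)$ for all $|v|\le3$.

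Now let $|y|$ be large, and apply this with $\mu=y+2$ and with $\mu=y-2$. We obtain $v_+\in[1,3]$ and $v_-\in[-3,-1]$ such that $g(y+v_\pm)\le Cg(y)$, with $C$ independent of $y$. By \eqref{mgf}, the function $v\mapsto v^2/2+\log\{g(y+v)/g(y)\}$ is convex. It vanishes at $0$ and is bounded above by a constant at $v_+$ and $v_-$. Its derivative at $0$, which is $(\log g)'(y)$, is thus bounded uniformly for large $|y|$. Since $(\log g)'$ is continuous, \eqref{lip} holds.\qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor-iff}]
The functions $M_q$ and $H$ are continuous, and the possible values of $t$ are dense in $(0,\infty)$. Theorem \ref{thm-main} therefore gives (ii) and the necessity in (i). It also gives the bound in (i) for $s\le\eta n$, for some $\eta>0$.

For $s>\eta n$, note that $\sup_x|x|^q/L(x)<\infty$ under \eqref{lip}. The moment bound of Lemma \ref{lem-slab} and Lemma \ref{lem-kkt} give
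\[
D\le C\sum_{i=1}^n(1+|\varepsilon_i|)^q+C\sum_{i=1}^n(1-\hat a_i)|X_i|^q\le C\sum_{i=1}^n(1+|\varepsilon_i|)^q+Cn .
\]
Hence $R_q(n,s)\le Cn\le Cs/\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-ex}]
(i) Let $F(x)=P(|U|>x)$ and
\[
m(x)=E[|U|^q\ind\{|U|\le x\}]=q\int_0^xu^{q-1}F(u)\,du-x^qF(x).
\]
By Karamata's theorem \cite[Section 1.5]{bgt}, the last integral divided by $x^qF(x)$ tends to $1/(q-\delta)$ if $\delta<q$. By Fatou's lemma, this ratio tends to $\infty$ if $\delta\ge q$. So $m(x)/(x^qF(x))$ tends to $\delta/(q-\delta)$ or to $\infty$, respectively. Splitting according to whether $|Z|\le\sqrt t$,
\begin{align*}
(1-o(1))F(t+\sqrt t)&\le H(t)\le F(t-\sqrt t)+O(e^{-t/4}),\\
(1-o(1))m(t-\sqrt t)&\le M_q(t)\le m(t+\sqrt t)+O(t^qe^{-t/4}).
\end{align*}
Thus $H(t)\sim F(t)$, and $M_q(t)/(t^qH(t))$ has the same limit as $m(t)/(t^qF(t))$. Apply Theorem \ref{thm-main}.

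(ii) Dominated convergence gives $M_q(t)\to\Gamma(q+1)\la^{-q}$ and $e^{\la t}H(t)\to Ee^{\la Z}=e^{\la^2/2}$. This proves the claim for the plain MMLE.

Let $x_n=\sqrt{2\log n}$. The weight $\al_n$ solves $a_{\al_n}(x_n)G_{x_n}((0,\infty))=1/2$, and $G_{x_n}((0,\infty))\to1$ by Lemma \ref{lem-slab}. Hence
\begin{equation}\label{alphan}
\al_n\sim\frac{\phi(x_n)}{g(x_n)}=\frac1{\sqrt{2\pi}\,n\,g(x_n)} .
\end{equation}
For $\la=1$, $g(x)\sim\frac12e^{1/2-x}$ as $x\to\infty$. With $\ual=\al_n$ this gives $p_0\sim\sqrt{2/\pi}\,e^{x_n-t}/s$. Since $x_n-t=2(\log s)/(x_n+t)\le\log s$, we get $\limsup p_0<1$. As $V/t^q\to\infty$, Theorem \ref{thm-gen} applies with $\rho_n=sV$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-cauchy}]
The previous proof gives $H\sim2\sigma/(\pi t)$ and $M\sim2\sigma t/\pi$, so $V\sim t^2$. Also $b_n\le2$ and $(\log\la_0)/t\to\infty$. If $\ual=0$, Theorem \ref{thm-gen} gives the result.

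Let $k>0$ and $k'=2\sqrt2\sigma k/\pi$. Passing to subsequences, we may assume that $s/\sqrt{\log n}$ is bounded away from $0$ or tends to $0$.

In the first case $p_0\asymp(\log n)/(st)$ is bounded, as one sees by treating $s\le\sqrt n$ and $s>\sqrt n$ separately. Theorem \ref{thm-gen} gives $R_2(n,s)\sim st^2+(2\sigma k/\pi)\,t\log n$. In the last term we may replace $t$ by $x_n$, because $(x_n-t)\log n\le x_n\log s=o(st^2)$.

In the second case, fix $\epsilon>0$ and let $s'=\lceil\epsilon\sqrt{\log n}\rceil\ge s$. By the first case,
\[
R_2(n,s)\le R_2(n,s')\sim(2\epsilon+k')\log^{3/2}n .
\]
Lemma \ref{lem-null}, applied with $s'$ at $\te_0=0$, gives $R_2(n,s)\ge(k'-o(1))\log^{3/2}n$. Now let $\epsilon\to0$.

Finally, the standard Cauchy slab has $g(x)\sim1/(\pi x^2)$. So \eqref{alphan} gives $n\al_n\sim\sqrt{2\pi}\log n$, and $k'=4/\sqrt\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-point}}

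We first check that the median, and for $q=2$ the mean, satisfy
\begin{equation}\label{three}
\begin{gathered}
|\hat\te_i-X_i|\le|X_i|+C,\qquad
|\hat\te_i-X_i|^q\le C\{1+(1-\hat a_i)|X_i|^q\},\\
|\hat\te_i|^q\le C\hat a_i^2(1+|X_i|)^q .
\end{gathered}
\end{equation}
By Lemma \ref{lem-slab}, the mean has the form $\hat a_i(X_i+\xi_i)$ with $|\xi_i|\le C$, which gives \eqref{three}.

For the median, choose $C_1$ such that $G_x([x-C_1,x+C_1])\ge4/5$ for all $x$. The median always lies in the convex hull of $\{0\}\cup[X_i-C_1,X_i+C_1]$. It lies in $[X_i-C_1,X_i+C_1]$ if $\hat a_i\ge2/3$, and it equals $0$ if $\hat a_i<1/2$. These three facts give \eqref{three}.

For $i\in I$, use the first bound in \eqref{three} when $|X_i|\le T$ and the second when $|X_i|>T$. With \eqref{large} and \eqref{elem}, this gives
\[
E_{\te_0}\sum_{i\in I}|\hat\te_i-\te_{0,i}|^q\le(1+\epsilon)sT^q+C_\epsilon s .
\]
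By the third bound and Lemma \ref{lem-null}, the other coordinates contribute $o(st^q)$. This proves the upper bound.

For the lower bound, let $\te_{0,i}=t-\sqrt t$ on $I$. By Lemma \ref{lem-loc} and the third bound in \eqref{three}, $\hat\te_i=o_P(t)$ uniformly over the indices with $|X_i|\le t-1$. These include all but $o_P(s)$ indices of $I$, so $d_q(\hat\te,\te_0)\ge(1-o_P(1))st^q$.\qed

\subsection{Proof of Theorem \ref{thm-hb}}

Let $z_i$ indicate that $\te_i$ is drawn from the slab. In this proof, $\hat a_i$ denotes $\Pi[z_i=1\given X]$. The posterior loss is $A+\sum_{i\notin I}\hat a_if(X_i,0)$, with $A$ defined from these weights.

\medskip
\noindent{\em Signal coordinates.}
Under the prior, a configuration $z$ with $|z|=k$ ones has a probability $\pi_k$ that depends only on $k$, and $\pi_{k-1}/\pi_k=(n-k+b)/k$. Its posterior probability is proportional to $\pi_{|z|}\prod_{j:z_j=1}L(X_j)$. Changing $z_i$ from $0$ to $1$ therefore gives
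\[
(1-\hat a_i)L(X_i)=\sum_{z:\,z_i=1}\frac{n-|z|+b}{|z|}\,\Pi[z\given X].
\]
Summing over $i$ yields $\sum_i(1-\hat a_i)L(X_i)\le n+b$. So Lemma \ref{lem-signal} applies, and $E_{\te_0}A\le(1+o(1))st^q$.

\medskip
\noindent{\em Zero coordinates.}
Let $e_m$ be the $P_{\te_0}$-expectation of the posterior mean of $\al$, given $(X_i)_{i\in I}$ and $m$ observations from outside $I$. By conjugacy, this posterior mean is $(1+\Sigma)/(1+b+s+m)$, where $\Sigma$ is the sum of the $s+m$ posterior inclusion probabilities.

By Bayes' formula, the inclusion probability of an observation $X_j$ is $a_{\bar\al}(X_j)$, where $\bar\al$ is the posterior mean of $\al$ given the other observations. In particular, $\bar\al$ is independent of $X_j$ under $P_{\te_0}$. Since $a_\al$ is a concave function of $L$ and $E_0L(X)=1$, we have $E_0a_\al(X)\le\al$. Hence
\[
e_0\le\frac{1+s}{1+b+s},\qquad e_m\le\frac{1+s+me_{m-1}}{1+b+s+m}.
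\]
By induction, $e_m\le(1+s)/(1+b+s)\le Cs/n$ for all $m$.

Since $\inf L\ge c$, we have $a_\al\le C\al L$ for all $\al$. For $i\notin I$, it follows that
\[
E_{\te_0}[\hat a_if(X_i,0)]\le Ce_{n-s-1}\int_{|x|\le t}f(x,0)g(x)\,dx+\int_{|x|>t}f(x,0)\phi(x)\,dx
\le C\,\frac sn\,(M+t^{q-1}).
\]
As $M=o(t^q)$, the zero coordinates contribute $o(st^q)$ in total.\qed

\section{Technical lemmas}\label{sec-tec}

\subsection{Properties of the slab and of the spike}

\begin{proof}[Proof of Lemma \ref{lem-slab}]
By \eqref{mgf}, $\int e^{\pm(u-x)}\,dG_x(u)\le e^{1/2+\La}$, which gives the moment bounds. Next,
\[
\int_t^\infty g\ge g(t)\int_0^\infty e^{-\La y}\,dy=\frac{g(t)}{\La},
\]
and likewise on $(-\infty,-t)$. Thus $g(0)e^{-\La t}\le g(\pm t)\le\La h$. The bound on $g(x)$ for $|x|\le t$ follows from the Lipschitz property. The last claims follow from $\al^*=e^{-t^2/2}/h$ and \eqref{cond}.
\end{proof}

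\begin{proof}[Proof of Lemma \ref{lem-spike}]
Let $U_0$ have law $G_0$.

(a) By symmetry, $g_0(x)/\phi(x)=E[\cosh(xU_0)e^{-U_0^2/2}]$. This is at least $1-EU_0^2/2=1-\la_0^{-2}$. For $|x|<\la_0$, it is at most $E\cosh(xU_0)=(1-x^2\la_0^{-2})^{-1}$. For $|x|\ge\la_0$, the stated lower bound is trivial.

(b) For real $y$, we have $\phi(x-u)\le\phi(0)e^{y^2/2-y(x-u)}$, and $Ee^{yU_0}\le4/3$ if $|y|\le\la_0/2$. Hence $g_0(x)\le e^{y^2/2-y|x|}$ for $0\le y\le\la_0/2$, and so
\[
L(x)\ge g(0)\,e^{(y-\La)|x|-y^2/2}.
\]
Taking $y=\La$ gives $\inf L\ge c$. Now take $y=T$. The function $x\mapsto x^qe^{-(t+1)x}$ decreases on $[T,\infty)$, so for $|x|>T$,
\[
\frac{|x|^q}{L(x)}\le CT^qe^{\La T-T^2/2}=Ce^{\La^2/2}\,T^qe^{-(t+1)^2/2}\le Ce^{-t^2/2}=C\,\frac sn .
\]

(c) If $|u|\ge2|x|+2$, then $\phi(x-u)\le\phi(x)e^{-|u|}\le2g_0(x)e^{-|u|}$. This gives
\[
f_0(x,0)\le(2|x|+2)^q+2\sup_u|u|^qe^{-|u|}.
\]
The other two claims are trivial for the Dirac spike. For finite $\la_0$, write $U_0=W/\la_0$ with $W$ of law $\mathrm{Lap}(1)$. Then
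\[
\la_0^qf_0(x,0)=\frac{\phi(x)}{g_0(x)}\,E\big[|W|^q\cosh(xW/\la_0)\,e^{-W^2/(2\la_0^2)}\big].
\]
Since $t/\la_0\to0$, part (a) and dominated convergence show that this tends to $E|W|^q=\Gamma(q+1)$, uniformly in $|x|\le2t$. Finally, Fubini's theorem gives $E_0f_0(X,0)\le\sup(\phi/g_0)\,E|U_0|^q$.
\end{proof}

\subsection{Bounds for fixed $\al$}

\begin{proof}[Proof of Lemma \ref{lem-fixed}]
Write $a=a_\al$ and $w=\al/(1-\al)$, so that $w\sim ps/(nh)=pe^{-t^2/2}/h$. For $|x|\le t$ we have $t^2-x^2\ge t(t-|x|)$. By \eqref{ident} and Lemmas \ref{lem-slab} and \ref{lem-spike}(a),
\[
a(x)\le2w\,\frac{g(x)}{\phi(x)}\le Ce^{-(t/2-\La)(t-|x|)},\qquad |x|\le t.
\]
This proves (a). Using the bound on $g$ once more, we also get
\begin{equation}\label{inner}
\int_{|x|\le t}ga\le Ch\int_0^\infty e^{-(t/2-2\La)y}\,dy\le \frac{Ch}t .
\end{equation}
Outside $[-t,t]$ we use the Gaussian tail bound
\begin{equation}\label{outer}
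\int_{|x|>t}(1+|x|)^r\phi(x)\,dx\le Ct^{r-1}e^{-t^2/2}=Ct^{r-1}\,\frac sn .
\end{equation}
Since $a^2\phi\le2wga$ and $wh\le Cs/n$, \eqref{inner} and \eqref{outer} prove (b).

We turn to (c). By \eqref{ident}, $a\phi/w=g(1-a)\phi/g_0$. On $[-t,t]$, $|\phi/g_0-1|\le2t^2\la_0^{-2}\le h/t$, and so $|a\phi/w-g|\le ga+gh/t$ there. With \eqref{inner} and \eqref{outer}, this yields
\begin{equation}\label{key}
\int(1+|x|)^r\,\Big|\frac{a(x)\phi(x)}w-g(x)\ind\{|x|\le t\}\Big|\,dx\le Ct^{r-1}h .
\end{equation}

Take $r=0$ in \eqref{key}. Then $E_0a(X)=w\{1-H+O(h/t)\}$. By \eqref{ident} and $\al=o(h)$,
\[
-E_0\be(X,\al)=\frac{\al-E_0a(X)}{\al(1-\al)}=\frac{H-\al+O(h/t)}{(1-\al)^2}=H+o(h).
\]
Hence $E\Psi(\al)\sim n(\ka+H)=nh$. By (b),
\[
\operatorname{Var}\Psi(\al)\le\frac{nE_0a(X)^2}{\al^2(1-\al)^2}\le\frac{Cs}{t\al^2}\le\frac{C(nh)^2}{st}=o((nh)^2).
\]

Now take $r=q$ in \eqref{key} and use $f(x,0)\le C(1+|x|)^q$. This gives
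\[
EN(\al)=(n-s)w\{M+O(t^{q-1}h)\}=(1+o(1))psV+O(st^{q-1}).
\]
By (b) with $r=2q$, $\operatorname{Var}N(\al)\le Cst^{2q-1}=o(m_n^2)$. This proves (c).
\end{proof}

\subsection{Bounds for random $\al$}

\begin{proof}[Proof of Lemma \ref{lem-loc}]
{\em Moments.} Let $y\ge\max(4,p_0)$ and $\al=y\al^*$. We show that
\begin{equation}\label{tail}
P_{\te_0}(\hat y>y)\le e^{-cys},
\end{equation}
with $c$ independent of $y$. We may assume that $\al<1$. If $\hal>\al$, then $S(\al)\ge0$ by concavity, and \eqref{ident} gives $\al\Psi(\al)\le s$. Put $\nu=\al E\Psi(\al)$. By monotonicity of $\Psi$ and Lemma \ref{lem-fixed}(c) with $p=1$,
\[
\nu\ge\al E\Psi(\al^*)\ge ys/2\ge2s .
\]
Write $\al\Psi(\al)-\nu=\sum_{i\notin I}(Y_i-EY_i)$, with $Y_i=-\al\be(X_i,\al)$. Since $1+\al\be\ge\min(1,L)\ge c$, we have $|Y_i|\le C$. The identity
\[
Y_i^2\,\{1+\al\be(X_i)\}=Y_i+\al\be(X_i)
\]
gives $EY_i^2\le C\{EY_i+\al E_0\be(X)\}$. By Lemma \ref{lem-spike}(a), $E_0\be(X)=\int g\phi/g_0-1\le2\la_0^{-2}\le h$. As $\sum_{i\notin I}EY_i\le\nu$ and $n\al h=ys\le2\nu$, we obtain $\sum_{i\notin I}EY_i^2\le C\nu$. Bernstein's inequality now gives
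\[
P_{\te_0}(\al\Psi(\al)\le s)\le P_{\te_0}\Big(\sum_{i\notin I}(Y_i-EY_i)\le-\nu/2\Big)\le e^{-c\nu}.
\]
This proves \eqref{tail}. Since $p_0$ is bounded, all moments of $\hat y$ are bounded.

\medskip
\noindent{\em Location.} Fix $0<p_1<p_2$ and work on the event $\{\hat y\le p_2\}$, on which $\hal=o(1)$. Let $\psi(p)=\Psi(p\al^*)/(nh)$. This function is nondecreasing, and $\hal\Psi(\hal)=s\hat y\,\psi(\hat y)$. Since $S(\hal)\le0$, \eqref{ident} gives
\[
\hat p-\frac{\hal}{1-\hal}\le\hat y\,\psi(\hat y)\le\hat y\,\psi(p_2).
\]
If moreover $\hat y>\max(p_0,p_1)$, then $S(\hal)=0$, and \eqref{ident} gives
\[
\hat y\,\psi(p_1)\le\hat y\,\psi(\hat y)\le\hat p .
\]
By Lemma \ref{lem-fixed}(c), both $\psi(p_1)$ and $\psi(p_2)$ are $1+o_P(1)$. As $\hat y\ge p_0$ always holds, we obtain, on $\{\hat y\le p_2\}$,
\[
\max(\hat p,p_0)-o_P(1)\le\hat y\le\max(\hat p,p_0,p_1)+o_P(1).
\]
Letting $p_1\to0$ and $p_2\to\infty$, and using \eqref{tail}, proves that $\hat y=\max(\hat p,p_0)+o_P(1)$. The last claim follows from Lemma \ref{lem-fixed}(a), because $a_{\hal}\le a_{p_2\al^*}$ on $\{\hat y\le p_2\}$.
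\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-null}]
The function $N$ is nondecreasing, $N(0)=0$ and $sV\le m_n$. Applying Lemma \ref{lem-fixed}(c) on a finite grid therefore gives, for each fixed $p_2$,
\[
\sup_{0\le p\le p_2}|N(p\al^*)-psV|=o_P(m_n).
\]
With Lemma \ref{lem-loc}, this shows that $N(\hal)=sV\max(\hat p,p_0)+o_P(m_n)$.

To pass to $L^1$, we use the inequality
\begin{equation}\label{dom}
a_{\hal}(x)\le C\max(1,\hat y)\,a_{\al^*}(x)\qquad\text{for all }x.
\end{equation}
It is clear if $\hal\le\al^*$. For $\al\ge\al^*$, recall that $a_\al=\al L/(1+\al\be)$. The ratio $(1+\al^*\be)/(1+\al\be)$ is at most $1$ where $\be\ge0$, and at most $1/L\le C$ where $\be<0$. This proves \eqref{dom}. By H\"older's inequality,
\[
\|N(\hal)\|_{3/2}\le C\,\|\max(1,\hat y)\|_6\,\|N(\al^*)\|_2\le Cm_n .
\]
So $N(\hal)/m_n$ is uniformly integrable, and the first claim follows.

For the second claim, the Dirac case is trivial. Otherwise $EB\le(1+o(1))b_n$ by Lemma \ref{lem-spike}(c). There are $(1-o_P(1))n$ indices outside $I$ with $|X_i|\le t-1$. Lemmas \ref{lem-spike}(c) and \ref{lem-loc} then give $B\ge(1-o_P(1))b_n$. Since $B\ge0$, it follows that $E(b_n-B)_+=o(b_n)$, and
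\[
\|B-b_n\|_1=EB-b_n+2E(b_n-B)_+=o(b_n).
\]

Finally, let $Q=\sum_{i\notin I}a_{\al^*}(X_i)^2(1+|X_i|)^q$. By Lemma \ref{lem-fixed}(b), $EQ\le Cst^{q-1}$ and $\operatorname{Var}Q\le Cst^{2q-1}$, so $\|Q\|_2=o(st^q)$. The last claim follows from \eqref{dom}, Lemma \ref{lem-loc} and the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
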